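# Pattern collapse in one, two and three dimensions: which localized structures survive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which localized states outlive a periodic pattern that disappears through a saddle-node bifurcation, for reaction-diffusion equations in periodic media of dimension at most three. Every arrangement of cells has its own threshold, comparable to $\rho^{-4}$, where $\rho$ is the radius of its largest region without vacancies. One model-independent variational problem gives the exact leading order, uniformly over all arrangements. Round clusters are lost first, a small density of vacancies preserves the crystal, and a final window contains only solitary cells. The hypotheses are verified for a septic normal form with hexagonal forcing.

---

A *localized structure* is commonly pictured as a piece of pattern held in a uniform background by pinned fronts [1]. In one dimension this picture has become the theory of homoclinic snaking, which describes states with any number of cells as long as pattern and background coexist [2,3]. Much less is known in higher dimensions [4]. Arbitrary arrangements of cells can be pinned in lattices and periodic media [5], and the branches of certain symmetric patches have been followed in weakly coupled planar lattices [6].

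Experiments also show single cells where no pattern is available. Long-range coupling is one explanation [7]. Bortolozzo, Clerc, Falcón and Residori proposed another, *pattern collapse*: the pattern is lost in a saddle-node bifurcation, and its ghost sustains one single-cell state [8]. They supported it with light-valve observations, simulations and a one-dimensional phase portrait. The closest quantitative result that we know is due to Champneys, Knobloch, Ma and Wagenknecht [9]. From a normal form in one-dimensional spatial dynamics, they found that the $N$th fold of a defect-mediated snake approaches a saddle-center of the pattern like $N^{-4}$. Neither approach treats planar arrangements, which are the ones observed in [8].

This letter proves the collapse mechanism for periodic media in one, two and three dimensions, and finds the sharp survival threshold of every large arrangement, finite or infinite. The picture of [8] needs a correction in this setting: the many-cell states do not vanish with the pattern, but disappear progressively, and solitary cells are the last stage. Our equations are scalar, with an imposed period. The light-valve model takes this form for zero propagation length and a modulated input beam (such beams are used in [10]). We do not treat diffractive feedback or the complex amplitude equation of [8].

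The system is

$$\partial_tu=\Delta u+f(x,u,\mu),\qquad x\in\mathbb R^n,\quad n\le3,\quad 0\le\mu\le\mu_0. \tag{1}$$

Here $f$ is smooth and periodic in $x$ with respect to a lattice $\mathcal L$, with $f(x,0,\mu)=0$ and $f_\mu>0$ for $u>0$. Brackets $\langle\cdot\rangle$ denote averages over a period. We fix a smooth periodic ceiling $Q(x)>0$ for the amplitude and make four hypotheses.

**(H1) Pinning.** There is a smooth bounded domain $\mathcal C\ni0$ whose lattice translates have disjoint closures, and there are smooth functions $u^\pm$ on $\overline{\mathcal C}$, positive in $\mathcal C$, with $u^+(0)<u^-(0)$. For every $\mu$, $u^-$ is a stationary subsolution vanishing on $\partial\mathcal C$, and $u^+$ is a stationary supersolution exceeding $Q$ on $\partial\mathcal C$.

A *state* of a configuration $S\subset\mathcal L$ is a stationary solution $0\le u\le Q$ such that, on $\mathcal C$, $u(\cdot+k)\ge u^-$ for $k\in S$ (the *lit cells*) and $u(\cdot+k)\le u^+$ for $k\notin S$ (the *vacancies*).

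**(H2) Stable background.** The only state of $S=\emptyset$ is $u=0$, and some periodic $\varphi_0>0$ satisfies $\Delta\varphi_0+f_u(x,0,\mu)\varphi_0<0$ for all $\mu$.

**(H3) Collapse.** The crystal $S=\mathcal L$ has no state for $\mu>0$. At $\mu=0$ it has exactly one state $P$, necessarily periodic, and $P<Q$. Some periodic $\varphi>0$ satisfies $\Delta\varphi+f_u(x,P,0)\varphi=0$ and $\langle\varphi^3f_{uu}(x,P,0)\rangle>0$.

**(H4) Range.** A single cell has no state at $\mu=\mu_0$.

Let $U_S$ equal $u^-(\cdot-k)$ on each lit cell $\mathcal C+k$, and zero elsewhere.

**Theorem 1.** *Every $S$ has a threshold $\mu_c(S)$, nonincreasing in $S$, such that states exist exactly for $\mu\le\mu_c(S)$.*

*(i) For $\mu\le\mu_c(S)$, solutions starting between $U_S$ and a state at $\mu_c(S)$ stay between them. For $\mu>\mu_c(S)$, solutions starting above $U_S$ exceed $Q$ in finite time.*

*(ii) For $\mu\le\mu_c(S)$ there is a minimal state, and its linearization has no positive spectrum. If $S$ is finite, this state is exponentially localized, and it is exponentially stable for almost every $\mu<\mu_c(S)$.*

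To compute the threshold, we set

$$a=\varphi f_\mu(x,P,0),\qquad b=\tfrac12\varphi^3f_{uu}(x,P,0),\qquad \bar a=\langle a\rangle,$$

and normalize $\varphi$ by $\langle b\rangle=1$. Let $D$ be the effective diffusion matrix, $e\cdot De=\min_\chi\langle\varphi^2|e+\nabla\chi|^2\rangle$, with $\chi$ periodic. Lengths and volumes are measured in the coordinate $D^{-1/2}x$. For a configuration $S$, define

$$K=\mathcal L\setminus S,\qquad \Omega_S=\mathbb R^n\setminus K,\qquad d(x)=\operatorname{dist}(x,K),\qquad \rho=\sup d .$$

For an open set $\Omega$, define

$$\Lambda(\Omega)=\inf\left\{\int\frac{(\Delta\psi)^2}{4\psi}\;:\;0\le\psi\in C_c^\infty(\Omega),\ \int\psi=1\right\}, \tag{2}$$

where the integrand is zero on $\{\psi=0\}$. This quantity decreases as $\Omega$ grows, and $\Lambda(L\Omega)=L^{-4}\Lambda(\Omega)$. Our main result is the following.

**Theorem 2.** *There are $c_1,c_2>0$ such that every configuration satisfies*

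$$c_1\rho^{-4}\le\mu_c(S)\le c_2\rho^{-4}. \tag{3}$$

*Moreover, uniformly over all configurations with finite $\rho$,*

$$\bar a\,\mu_c(S)=(1+o(1))\,\Lambda(\Omega_S)\qquad\text{as }\rho\to\infty. \tag{4}$$

No regularity of the arrangement is required. The pinning barriers do not appear in Eq. (4), and an isolated vacancy counts as a boundary point however weakly it perturbs the crystal.

**Corollary.** *(a) For a bounded Lipschitz domain $G$, $\bar a\mu_c(\mathcal L\cap LG)\sim\Lambda(G)L^{-4}$ as $L\to\infty$.*

*(b) Round clusters collapse first: $\min_{|S|=N}\bar a\mu_c(S)\sim\Lambda(B)N^{-4/n}$, where $B$ is a ball with the volume of a unit cell of $\mathcal L$.*

*(c) The least density of vacancies that allows a state at small $\mu>0$ is of order $\mu^{n/4}$.*

In the plane, therefore, round $N$-cell clusters survive up to $\mu\propto N^{-2}$, and a fraction of vacancies of order $\sqrt\mu$ rescues the whole crystal. The sequence of losses ends with solitary structures.

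**Theorem 3.** *Let $\mu_1=\mu_c(\{0\})$, which is positive by Eq. (3). For every distance $\ell$ there is $\mu_\ell\in(0,\mu_1)$ such that, for $\mu>\mu_\ell$, no state has two lit cells within distance $\ell$. For each $\mu<\mu_1$, every configuration with sufficiently separated cells has a state. For $\mu>\mu_1$, only $u=0$ remains.*

The window $(\mu_\ell,\mu_1)$ thus contains only isolated cells. Its configurational entropy is positive, since every subset of a sufficiently sparse sublattice occurs. This is the counterpart of the frozen gas reported in [8].

As a concrete system, we take a septic nonlinearity of the type used in [8], for a real amplitude with a periodic drift:

$$\partial_tw=\mathcal Dw+h(w,\mu),\qquad \mathcal D=\Delta+2\Gamma\nabla\Phi\cdot\nabla, \tag{5}$$

$$h=(\mu-16)w+24w^3-9w^5+w^7=w\left[\mu+(w^2-1)(w^2-4)^2\right].$$

On the line, $\Phi=\cos x$. In the plane, $\Phi=\sum_{j=1}^3\cos(q_j\cdot x)$, with unit vectors $q_j$ at $120^\circ$. The variable $u=e^{\Gamma\Phi}w$ obeys an equation of the form (1). Fix $\mu_0=1$ and any constant ceiling $q>2$ for $w$. We claim that (H1)–(H4) hold for all large $\Gamma$, with the crystal $P=2e^{\Gamma\Phi}$.

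In both cases $\Delta\Phi=-\Phi$. The maxima of $\Phi$ form $\mathcal L$, and all other critical values are at most $-1$. Let $\mathcal C$ be the component of $\{\Phi>0\}$ containing the origin, and call the components of $\{\Phi\ge1/2\}$ the cores. The function $E=e^{-\Gamma\Phi}$ satisfies

$$\mathcal DE=-(\Gamma^2|\nabla\Phi|^2-\Gamma\Phi)E .$$

For large $\Gamma$, this gives $\mathcal DE\le-\Gamma E/2$ outside the cores. On the cores, $E$ and $\mathcal DE$ tend to zero as $\Gamma\to\infty$.

The barriers of (H1) are $w^-=\frac32(1-E)$ and $w^+=\frac14+qE$. Where $E$ is below a small fixed number, the required inequalities follow from $h(\frac32,\mu)>0>h(\frac14,\mu)$. Elsewhere in $\mathcal C$, the term $\mathcal DE$ dominates $h$. At $\mu=1$ the same argument makes $s(1-E)$ a strict subsolution for every $s\in[\frac32,q+1]$. Increasing $s$ shows that a lit cell would exceed $q$, which proves (H4).

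Let $\Gamma/2$ exceed the Lipschitz constant of $h$ on $[0,q]$. The positive supersolution $E$ then gives a comparison principle outside the cores.

A state without lit cells has $w\le\frac12$ on the cores, hence everywhere, because $h(\frac12,\mu)<0$. Then $\mathcal Dw\ge9w$, so $w=0$. This proves (H2), with $\varphi_0=e^{\Gamma\Phi}$.

A fully lit state has $w\ge\frac54$ on the cores, hence everywhere, because $h(\frac54,\mu)>0$. Then $\nabla\cdot(e^{2\Gamma\Phi}\nabla w)\le0$. Bounded supersolutions of uniformly elliptic divergence-form equations are constant for $n\le2$, so $h(w,\mu)=0$. This forces $\mu=0$ and $w=2$. There $h_w=0$ and $h_{ww}=192$, which proves (H3), with $\varphi\propto e^{\Gamma\Phi}$.

We turn to the general proofs, beginning with Theorem 1. Supersolutions are allowed to be local minima of finitely many smooth ones. The function $U_S$ is a subsolution, so the solution starting from it increases in time. If this solution never exceeds $Q$, it stays below $u^+$ on every vacancy and converges to a state, which lies below all other states. We obtain the criterion

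**(C)** *$S$ has a state if and only if some supersolution $\bar U$ satisfies $U_S\le\bar U\le Q$. The minimal state lies below $\bar U$.*

A state is a supersolution for any smaller $\mu$ and smaller $S$. The crystal $P$ serves for every $S$ at $\mu=0$, and limits of states are states. These facts give the threshold and (i).

For $S\ne\emptyset$, the strong maximum principle gives $u>U_S$. Suppose the linearization at the minimal state had positive spectrum. Its principal Dirichlet eigenvalue on a large ball would be positive, with eigenfunction $\psi>0$. For small $\tau>0$, $u-\tau\psi$ would be a smaller supersolution above $U_S$, contradicting (C).

If $S$ is finite, translates of $u$ to infinity converge to a state of $\emptyset$. By (H2), $u$ decays, the decay is exponential, and the essential spectrum is negative. A zero eigenvalue is then simple, with a positive eigenfunction that is not orthogonal to $f_\mu$. Near such a state the solutions $(u,\mu)\in H^2\times\mathbb R$ form a smooth curve, along which $\mu$ has a critical point. Countably many curves cover these states, so Sard's theorem excludes them for almost every $\mu$. This proves (ii).

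The mechanism behind Theorem 2 is contained in the *ghost equation*

$$\Delta V+V^2+\lambda=0. \tag{6}$$

The next lemma identifies $\Lambda$ as its solvability threshold. The duality is of the kind introduced by Baras and Pierre [11]. Constants $C$ below do not depend on the configuration.

**Lemma 1.** *(a) If a locally bounded $V$ satisfies $\Delta V+V^2+\lambda\le0$ in distributions on $\Omega$, then $\lambda\le\Lambda(\Omega)$.*

*(b) A solution of Eq. (6) in a ball $B_r(x)$, with $\lambda\ge0$, obeys $\lambda\le Cr^{-4}$ and $|\partial^mV(x)|\le C_mr^{-2-m}$ for all $m\ge0$.*

*(c) If $0\le\lambda<\Lambda(\Omega)$, Eq. (6) has a smooth solution in $\Omega$.*

*Proof.* Testing with $\psi$ gives

$$\lambda\int\psi\le\int(-V\Delta\psi-V^2\psi)\le\int\frac{(\Delta\psi)^2}{4\psi}, \tag{7}$$

which is (a).

For (b), scale to $r=1$ and take for $\psi$ the fourth power of a cutoff. Young's inequality gives $\int(\lambda+\frac12V^2)\psi\le C$. Thus $V$ and $\Delta V$ are bounded in $L^1_{\rm loc}$. Since $n\le3$, interior estimates bound $V$ successively in $L^{5/2}_{\rm loc}$, $L^{15/2}_{\rm loc}$ and $L^\infty_{\rm loc}$. Schauder estimates finish (b).

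For (c), take a smooth bounded open set $G$ with $\overline G\subset\Omega$, and an even mollifier $\varrho\ge0$ of sufficiently small support. For $V\in L^2$ and a probability measure $\nu$ on $\overline G$, put

$$J(V,\nu)=\int(V\Delta\psi+V^2\psi+\lambda\psi),\qquad\psi=\varrho*\nu .$$

Truncations of $V=-\Delta\psi/2\psi$ show that $\inf_VJ\le\lambda-\Lambda(\Omega)<0$ for every $\nu$. The function $J$ is convex in $V$, and affine and continuous in $\nu$ on a weak-$*$ compact convex set. The minimax theorem [12] therefore gives a single $V$ with $J(V,\nu)<0$ for all $\nu$.

Take point masses for $\nu$. By Jensen's inequality, $\varrho*V$ is a smooth supersolution of Eq. (6) on $\overline G$. Every constant is a subsolution, so there is a solution in $G$. Exhausting $\Omega$ and using (b) proves (c). ∎

A single vacancy acts at long range because, for $0<c\le1$ and $n\le3$, the function $Z_k=-c|x-k|^{-2}$ satisfies

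$$\Delta Z_k+Z_k^2=-c\,[2(4-n)-c]\,|x-k|^{-4}\le-c|x-k|^{-4}. \tag{8}$$

This inverse-square singularity is familiar from equations with absorption [13], and the inequality fails for $n\ge4$. Applying Lemma 1(a) to $\min_kZ_k$ with $c=1$, and comparing with an inscribed ball, gives

$$\tfrac1{16}\rho^{-4}\le\Lambda(\Omega_S)\le C\rho^{-4}. \tag{9}$$

We next join any solution of Eq. (6) to an arbitrarily weak singularity of this type, at almost no cost in $\lambda$. Write $\Omega^\delta=\{d>\delta\rho\}$.

**Lemma 2.** *Given $\eta\in(0,\frac12)$ and $c\in(0,1]$, the following holds for all sufficiently small $\delta$, independently of $K$. Let $V$ solve Eq. (6) in $\Omega^\delta$, with $\lambda\ge0$. There is a smooth $\theta$ with values in $[0,1-\eta]$, vanishing for $d\le2\delta\rho$, such that $W_k=\theta V+(1-\theta)Z_k$ satisfies $|\partial^mW_k|\le C_md^{-2-m}$ and*

$$\Delta W_k+W_k^2+(1-\eta)\lambda\le-\frac{\eta c}{32}\,d^{-4}\qquad\text{wherever }|x-k|\le2d(x). \tag{10}$$

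*Proof.* Let $\tilde d$ be a regularized distance, with $d\le\tilde d\le Cd$ and $|\partial^m\tilde d|\le C_md^{1-m}$ [14]. Let $\Theta$ increase smoothly from $0$ on $(-\infty,-1]$ to $1$ on $[0,\infty)$. For small $\kappa>0$, set

$$\theta=(1-\eta)\,\Theta\!\left(\kappa\log\frac{\tilde d}{\kappa\rho}\right).$$

Then $|\partial^m\theta|\le C_m\kappa d^{-m}$ for $m\ge1$, and $\theta=1-\eta$ for $d\ge\kappa\rho$. Also $\theta=0$ for $d\le2\delta\rho$, once $\delta$ is small in terms of $\kappa$.

Lemma 1(b) gives $\lambda\le C\rho^{-4}$, and $|\partial^mV|\le C_md^{-2-m}$ on the support of $\theta$. This yields the derivative bounds. By convexity, $W_k^2\le\theta V^2+(1-\theta)Z_k^2$. With Eq. (8), the left side of Eq. (10) is at most

$$(1-\eta-\theta)\lambda-\frac{\eta c}{16}d^{-4}+C\kappa d^{-4}.$$

The first term vanishes unless $d<\kappa\rho$, so it is at most $C\kappa^4d^{-4}$. Choosing $\kappa$ small proves Eq. (10). ∎

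The minimum of the $W_k$ is attained at a nearest vacancy, so it is a supersolution on all of $\Omega_S$. Lemma 1(a,c) then gives, for a $\delta$ depending only on $\eta$,

$$(1-\eta)\Lambda(\Omega^\delta)\le\Lambda(\Omega_S)\le\Lambda(\Omega^\delta). \tag{11}$$

To connect Eq. (6) with Eq. (1), we write $u=P+\varphi v$ and multiply the stationary equation by $\varphi$. In the coordinate $D^{-1/2}x$, still denoted by $x$, it becomes $\mathcal N[v]=0$, where

$$\mathcal N[v]=\nabla\cdot(A\nabla v)+\mu a+bv^2+O(|v|^3+\mu|v|+\mu^2).$$

The periodic matrix $A=\varphi^2D^{-1}$ has the identity as its homogenized matrix. As usual in homogenization [15], we take periodic solutions of

$$\nabla\cdot A(e_i+\nabla\chi_i)=0,\qquad \nabla\cdot(A\nabla\chi_a)=\bar a-a,\qquad\nabla\cdot(A\nabla\chi_b)=1-b,$$

$$\nabla\cdot(A\nabla\chi_{ij})=\delta_{ij}-A_{ij}-(A\nabla\chi_i)_j-\nabla\cdot(\chi_iAe_j).$$

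All the right sides have zero mean. For a smooth $W$, define

$$TW=W+\chi_i\partial_iW+\chi_{ij}\partial_{ij}W+\chi_bW^2+\chi_a\mu .$$

Suppose that at some point $|\partial^mW|\le Mr^{-2-m}$ for $m\le4$ and $\mu\le Mr^{-4}$, with $r\ge1$ and $M$ in a bounded range. The cell equations remove the oscillating coefficients of $\partial W$, $\partial^2W$, $W^2$ and $\mu$, and substitution gives

$$TW=W+O(Mr^{-3}),\qquad \mathcal N[TW]=\Delta W+W^2+\bar a\mu+O(Mr^{-5}). \tag{12}$$

We can now prove the lower bound in Eq. (4). Fix $\eta$. Let $V$ solve Eq. (6) in $\Omega_S$ with $\lambda=(1-\eta)\Lambda(\Omega_S)$, and set $\bar a\mu=(1-\eta)\lambda$. Thus $\mu\le C\rho^{-4}$. We construct a supersolution at this $\mu$, choosing constants in the following order.

1. Take a ball $B_0$ about the origin, with closure in $\mathcal C$, on whose closure $u^+<P$. Take a large radius $R$, depending only on the medium.
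2. Put $y=e^{-\gamma|x|^2}-e^{-4\gamma R^2}$, with $\gamma$ so large that $\nabla\cdot(A\nabla y)>0$ on $\overline{B}_{2R}\setminus B_0$. For small $s>0$, we have $\mathcal N[-sy]<0$ there whenever $\mu$ is small enough.
3. Take $c$ small, with $sy\ge2cR^{-2}$ on $\overline B_R$.
4. Take $\delta$ and $W_k$ from Lemma 2, with $\delta$ so small that $(1+\bar a)\mu\le\frac{c}{32}(2\delta\rho)^{-4}$. Finally, let $\rho$ be large.

For each vacancy define

$$Y_k=\begin{cases}-sy(x-k),&|x-k|\le R,\\ \min\{-sy(x-k),\,TW_k\},&R\le|x-k|\le2R,\\ TW_k,&|x-k|\ge2R,\end{cases}$$

and put $\bar v=\min_kY_k$.

Consider first the region $d<2\delta\rho$, where $W_k=Z_k$. With $r=\max(d,R)$ and $M=Cc$, Eq. (12) applies to every $k$ with $|x-k|\ge R$. It gives $TZ_k>-sy(x-k)$ on $|x-k|=R$ and $TZ_k<0$ on $|x-k|=2R$. Hence the pieces of $Y_k$ join continuously.

A nearest vacancy has $Y_k\le-cr^{-2}[1-O(1/R)]$. Any vacancy with $|x-k|\ge2r$ has $Y_k\ge-cr^{-2}[\frac14+O(1/R)]$, so it does not contribute to $\bar v$. For $R\le|x-k|\le2r$, Eqs. (8) and (12) give

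$$\mathcal N[TZ_k]\le-\tfrac{c}{16}r^{-4}+\bar a\mu+O(cr^{-5})<0 .$$

The required size of $R$ is independent of $c$, because all the errors are proportional to $c$.

In the region $d\ge2\delta\rho$, we use Eq. (12) with $r=d$. If $|x-k|\ge2d$, then $W_k$ exceeds its value for a nearest vacancy by at least $\frac34\eta cd^{-2}$. This dominates the error $O(d^{-3})$, so such a $k$ does not contribute. For the other vacancies, Eq. (10) dominates the error $O(d^{-5})$, and $\mathcal N[TW_k]<0$.

Thus $P+\varphi\bar v$ is a supersolution outside the balls $B_0+k$, $k\in K$. We also have $|\bar v|\le C(s+c)+C(\delta\rho)^{-2}$, and the periodic inequalities $U_{\mathcal L}<P<Q$ are strict. Therefore $P+\varphi\bar v$ lies between $U_S$ and $Q$, and it exceeds $u^+(\cdot-k)$ on $\overline B_0+k$.

On each vacancy, replace $P+\varphi\bar v$ by its minimum with $u^+(\cdot-k)$. By (H1), nothing changes near the cell boundary, and the result is a supersolution on all of $\mathbb R^n$. Criterion (C) gives

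$$\bar a\mu_c(S)\ge(1-\eta)^2\Lambda(\Omega_S)\qquad\text{for }\rho\ge\rho(\eta). \tag{13}$$

The upper bound uses the following compactness property. Suppose that $\mathcal N[v_j]=0$ at $\mu_j$, that $\varepsilon_j\to0$ and $\bar a\mu_j\varepsilon_j^{-4}\to\lambda$, and that

$$V_j(X)=\varepsilon_j^{-2}v_j(y_j+X/\varepsilon_j)$$

is bounded on a ball. Then a subsequence converges locally uniformly in that ball to a solution of Eq. (6). Indeed, $V_j$ solves a uniformly elliptic divergence-form equation with bounded right side. The De Giorgi–Nash estimate gives equicontinuity. The right sides then converge weakly to $-\lambda-V^2$, and periodic homogenization [15] identifies the limit.

**Lemma 3.** *Every state with $K\ne\emptyset$ satisfies $|v(x)|^{1/2}+\mu^{1/4}\le C/d(x)$.*

*Proof.* We use a doubling argument, as in [16]. Write $F=|v|^{1/2}+\mu^{1/4}$, which is uniformly bounded. It tends to zero along any sequence of states and points with $d\to\infty$. Indeed, lattice translates converge along subsequences to a state of the crystal, which by (H3) has $\mu=0$ and $v=0$.

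Suppose that $F_j(x_j)d_j\to\infty$, where $d_j$ is the distance from $x_j$ to the vacancies of the $j$th state. Let $y_j$ maximize $F_j(x)(d_j-|x-x_j|)$ on $\overline B_{d_j}(x_j)$. Set $r_j=d_j-|y_j-x_j|$ and $\varepsilon_j=F_j(y_j)$. Then $\varepsilon_jr_j\to\infty$, so $r_j\to\infty$ and $\varepsilon_j\to0$. Moreover, $F_j\le2\varepsilon_j$ on $B_{r_j/2}(y_j)$.

Compactness yields a solution of Eq. (6) on $\mathbb R^n$ with $|V(0)|^{1/2}+(\lambda/\bar a)^{1/4}=1$. Lemma 1(b), with $r\to\infty$, forces $V=0$ and $\lambda=0$, a contradiction. ∎

This proves the upper bound in Eq. (3), including $\mu_c=0$ when $\rho=\infty$.

Now fix $\eta$, take $\delta$ from Eq. (11), and consider a state at $\mu=\mu_c(S)$. Let $\bar V$ be the mollification of $\rho^2v(\rho X)$ over the radius $\delta/4$. For large $\rho$, we claim that

$$\Delta\bar V+\bar V^2+\bar a\mu\rho^4\le\eta\qquad\text{on }\rho^{-1}\Omega^\delta .$$

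Otherwise, center a sequence of counterexamples at points where the inequality fails. By Lemma 3, the rescaled states are bounded on the ball of radius $\delta/2$, and a subsequence converges to a solution of Eq. (6). The mollification of that solution is a supersolution by Jensen's inequality. The mollifications converge in $C^2$ at the center, which is a contradiction.

Lemma 1(a), with Eqs. (9) and (11), now gives

$$\bar a\mu_c(S)\le\Lambda(\Omega^\delta)+\eta\rho^{-4}\le\left(\frac1{1-\eta}+16\eta\right)\Lambda(\Omega_S).$$

Together with Eq. (13), this proves Eq. (4).

It also proves the lower bound in Eq. (3) when $\rho\ge\rho_1$, for some fixed $\rho_1$. If $\rho<\rho_1$, keep a maximal $2\rho_1$-separated subset of the vacancies and light all the others. The new configuration has $\rho_1\le\rho\le3\rho_1$, and its threshold is no larger than $\mu_c(S)$. Since $\rho$ is never below the covering radius of $\mathcal L$, Theorem 2 follows.

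For Theorem 3, let $\bar U$ be an exponentially decaying supersolution that is not a solution, with $U_{\{0\}}\le\bar U\le Q$. Evolve it for unit time to obtain $\tilde u$. The strong maximum principle gives $\tilde u<Q$ and $\Delta\tilde u+f(x,\tilde u,\mu)<0$ everywhere. For small $\tau>0$, the function $\tilde u+\tau\varphi_0$ is a supersolution with a uniform margin, and it lies uniformly below $Q$. The margin comes from strictness on a large ball, and from (H2) outside it.

Apply this at $\mu=\mu_c(\{0,k\})$, which is less than $\mu_0$ by (H4). Take for $\bar U$ the two-cell state, replaced on the cell $k$ by its minimum with $u^+(\cdot-k)$. The margin allows a small increase of $\mu$, so (C) gives $\mu_c(\{0,k\})<\mu_1$. Only finitely many $k$ have $|k|\le\ell$, and monotonicity in $S$ gives $\mu_\ell$.

For $\mu<\mu_1$, take for $\bar U$ the single-cell state at $\mu_1$. If the points of $S$ are far enough apart, $\tau\varphi_0+\sum_{k\in S}\tilde u(\cdot-k)$ is a supersolution below $Q$, because the margin absorbs the exponentially small overlaps. Criterion (C) gives a state. The last assertion of Theorem 3 follows from monotonicity and (H2).

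It remains to prove the Corollary. Part (c) follows from Eq. (3): every ball of radius $C\mu^{-1/4}$ must contain a vacancy, and a sublattice of vacancies with spacing a small multiple of $\mu^{-1/4}$ suffices. For (a), points outside $LG$ are at bounded distance from a vacancy. Hence $\Omega^\delta\subset LG\subset\Omega_S$ for large $L$, and Eqs. (4) and (11) apply.

For (b), the upper bound follows from (a) applied to a ball. A minimizing configuration therefore has $\rho\to\infty$, by Eq. (3). Its set $\Omega^\delta$ lies in the Voronoi cells of its $N$ lit sites. By Eqs. (4) and (11), it suffices to prove that $\Lambda(G)\ge\Lambda(B)$ for every open set $G$ and ball $B$ with $|G|\le|B|$.

Let $0\le\lambda<\Lambda(B)$. Average a solution of Eq. (6) in $B$ over spheres, and write the resulting supersolution as $H(s)$, where $s$ is the enclosed volume. If $\Pi(s)$ is the area of the corresponding sphere, then

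$$-\Pi^2H'\ge\int_0^s(\lambda+H^2).$$

Take a test function $\psi$ in $G$, with decreasing rearrangement $\psi^*$, and let $s_0=|\{\psi>0\}|$. There is a measure-preserving map $\sigma:\{\psi>0\}\to(0,s_0)$ with $\psi=\psi^*\circ\sigma$ [17]. The flux $I(s)=-\int_{\sigma<s}\Delta\psi$ vanishes at $0$ and $s_0$. It satisfies Talenti's inequality $I\ge-\Pi^2(\psi^*)'$ almost everywhere [18]. Two integrations by parts give

$$-\int H(\sigma)\Delta\psi=-\int_0^{s_0}H'I\,ds\ \ge\int_0^{s_0}(\lambda+H^2)\psi^*\,ds=\int\left(\lambda+H(\sigma)^2\right)\psi .$$

This is Eq. (7) with $V=H(\sigma)$. Hence $\lambda\le\Lambda(G)$, which proves (b).

On the line the constant is explicit. For $\lambda>0$, the maximal solutions of Eq. (6) are $V=-6\wp$ between consecutive real poles, with invariant $g_2=-\lambda/3$. Let $e$ be the real root of the Weierstrass cubic, and put $\beta^2=3e^2+\lambda/12$ and $m=\frac12-3e/(4\beta)$. The half-period is $\mathbf K(m)/\sqrt\beta$, where $\mathbf K$ is the complete elliptic integral [19]. Since $\lambda=4\beta^2[16m(1-m)-1]$, Lemma 1 gives

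$$\Lambda\big((-1,1)\big)=\max_{0<m<1}4\,\mathbf K(m)^4\,[16m(1-m)-1].$$

For $N$ consecutive cells, Corollary (a) thus yields the exponent four found in [9], together with its prefactor in the present setting.

To conclude, the ghost of a collapsed pattern obeys Eq. (6), and its solvability threshold around the vacancies decides which large arrangements persist. In up to three dimensions this reduces the effect of shape to the single quantity $\Lambda$. All finite clusters outlive the crystal, and isolated cells strictly outlive them all. Whether Eq. (4) extends to self-organized patterns, whose wavelength can adjust, remains open.

---

[1] Y. Pomeau, Physica D **23**, 3 (1986).

[2] P. Coullet, C. Riera and C. Tresser, Phys. Rev. Lett. **84**, 3069 (2000).

[3] M. Beck, J. Knobloch, D. J. B. Lloyd, B. Sandstede and T. Wagenknecht, SIAM J. Math. Anal. **41**, 936 (2009); B. Sandstede, arXiv:2507.12277.

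[4] J. J. Bramburger, D. J. Hill and D. J. B. Lloyd, arXiv:2404.14987.

[5] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987); S. Angenent, "The shadowing lemma for elliptic PDE", in *Dynamics of Infinite Dimensional Systems* (Springer, 1987).

[6] J. J. Bramburger and B. Sandstede, arXiv:2203.11347.

[7] W. J. Firth, L. Columbo and A. J. Scroggie, Phys. Rev. Lett. **99**, 104503 (2007).

[8] U. Bortolozzo, M. G. Clerc, C. Falcón and S. Residori, arXiv:0708.3916; see also U. Bortolozzo, M. G. Clerc and S. Residori, New J. Phys. **11**, 093037 (2009).

[9] A. R. Champneys, E. Knobloch, Y.-P. Ma and T. Wagenknecht, SIAM J. Appl. Dyn. Syst. **11**, 1583 (2012).

[10] F. Haudin, R. G. Rojas, U. Bortolozzo, S. Residori and M. G. Clerc, Phys. Rev. Lett. **107**, 264101 (2011).

[11] P. Baras and M. Pierre, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, 185 (1985).

[12] K. Fan, Proc. Natl. Acad. Sci. USA **39**, 42 (1953).

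[13] J. B. Keller, Comm. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957); L. Véron, Nonlinear Anal. **5**, 225 (1981).

[14] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Ch. VI.

[15] A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, 1978).

[16] P. Poláčik, P. Quittner and P. Souplet, Duke Math. J. **139**, 555 (2007).

[17] J. V. Ryff, J. Math. Anal. Appl. **31**, 449 (1970).

[18] G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **3**, 697 (1976).

[19] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (1964), Sec. 18.9.
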